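\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\let\ge\geqslant
\let\le\leqslant
\newcommand\mf\mathfrak
\newcommand\bb\mathbb
\newcommand\s{^{\mathrm s}}
\newcommand\n{^{\mathrm n}}
\newcommand\ev{_{\mathrm{ev}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator\ad{ad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Normal forms of nilpotent elements without classification]
{Minimal reducing subalgebras and normal forms of nilpotent elements, without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short uniform proof of the theorems of Jibladze and Kac on minimal reducing
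subalgebras and on the normal form of a nilpotent element in a semisimple Lie algebra.
It rests on the fact that a minimal reducing subalgebra is generated by the
$\mf{sl}_2$-module of one generic vector.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a semisimple Lie algebra $\mf g$ over an algebraically closed field $\bb F$ of
characteristic $0$, with adjoint group $G$ and Killing form $\varkappa$, and fix a nilpotent
element $f\ne0$ of $\mf g$. Complete $f$ to an $\mf{sl}_2$-triple $\mf s=\{e,h,f\}$, where
$[e,f]=h$, $[h,e]=2e$, $[h,f]=-2f$. Any two completions are conjugate under the centralizer of
$f$ in $G$ \cite{K}. The eigenvalues of $\ad h$ define a grading
\[
\mf g=\mf g_{-d}\oplus\dots\oplus\mf g_d,\qquad\mf g_d\ne0,
\]
and $d$ is the \emph{depth} of $f$. We write $\mf g\ev$ for the sum of the components of even
degree, $Z(\mf s)$ for the centralizer of $\mf s$ in $G$, and $\mf z(\mf a)$ for the centralizer
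in $\mf g$ of a subset $\mf a$.

The elements $f+E$ with $0\ne E\in\mf g_d$ are the \emph{cyclic elements} of $f$. They first
appeared in the work of Kostant \cite{K} and Springer \cite{S}, and their general theory is due
to Elashvili, Kac and Vinberg \cite{EKV}. One says that $f$ has \emph{semisimple type} if one of
its cyclic elements is semisimple, \emph{nilpotent type} if all of them are nilpotent, and
\emph{mixed type} otherwise. The \emph{reduced depth} $\tilde d$ is $d-1$ for nilpotent type and
$d$ for the other two types. Equivalently \cite[\S1]{JK}, it is the largest even $j$ with
$\mf g_j\ne0$, and we take this as the definition. The \emph{rank} of $f$ is
$\dim\mf g_{\tilde d}\git Z(\mf s)$.

If $\mf s$ normalizes a semisimple subalgebra $\mf q$, then $\mf s\subset\mf q\oplus\mf z(\mf q)$.
In particular
\begin{equation}\label{eq:decomp}
f=f\s+f\n,\qquad f\s\in\mf q\cap\mf g_{-2},\quad f\n\in\mf z(\mf q)\cap\mf g_{-2}.
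\end{equation}
Such a $\mf q$ is \emph{reducing} for $f$ if $Z(\mf s)(\mf q\cap\mf g_{\tilde d})$ contains a
non-empty Zariski open subset of $\mf g_{\tilde d}$. The element $f$ is \emph{irreducible} if no
proper subalgebra of $\mf g$ is reducing. The following question was left open in \cite{EKV}.

\begin{Conjecture}\label{conj}
The minimal reducing subalgebras for $f$ form a single $Z(\mf s)$-conjugacy class.
\end{Conjecture}

Jibladze and Kac \cite{JK} proved it by describing these subalgebras in terms of the polar
representations of Dadok and Kac \cite{DK}. Let a reductive group $R$, with Lie algebra $\mf r$,
act linearly on a space $W$, and let $v\in W$ have a closed orbit. The space
$C_v=\{x\in W\mid\mf rx\subseteq\mf rv\}$ is a \emph{Cartan subspace} if
$\dim C_v=\dim W\git R$, and $W$ is \emph{polar} if it has a Cartan subspace. We need two general
properties, proved in \cite[Theorems 2.3 and 2.8]{DK}:
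\begin{itemize}
\item[(P1)] the Cartan subspaces are conjugate under $R$;
\item[(P2)] each Cartan subspace meets each closed orbit.
\end{itemize}

The main theorem of \cite{JK} says that $f$ and a Cartan subspace of $\mf g_{\tilde d}$ generate
a minimal reducing subalgebra, up to a central summand $\bb Ff\n$. From it one obtains a normal
form of $f$ which generalizes the Jordan form. These are Theorems \ref{thm:minred} and
\ref{thm:normal} below. The argument in \cite{JK} is brief, but it relies on four results that
had been established by running through the classification of nilpotent orbits, in part by
computer:
\begin{itemize}
\item[(1)] the $Z(\mf s)$-module $\mf g_{\tilde d}$ is polar \cite{EJK,DSJKV};
\item[(2)] there is a reducing subalgebra in which $f\s$ has semisimple type \cite{EKV};
\item[(3)] for $f$ of semisimple type, some reducing subalgebra meets $\mf g_d$ exactly in a
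Cartan subspace \cite[Theorem 4]{EJK};
\item[(4)] if the orbit of $E$ is closed, the nilpotent part of $f+E$ lies in $\mf g_{-2}$
\cite[Theorem 3.15]{DSJKV}.
\end{itemize}
A uniform proof of (1) is asked for in the introductions of both \cite{EJK} and \cite{DSJKV}. We
know of no earlier proof of the theorems of \cite{JK} that avoids the classification.

Our proof assumes none of (1)--(4). It yields (1) and (2) along the way, and has no need of (3)
and (4). For $v\in\mf g_{\tilde d}$ let $\mf q(v)$ be the subalgebra generated by the vectors
$(\ad f)^jv$, $j\ge0$. In Section \ref{sec:generic} we show, using Whitehead's lemma, that
$\mf q(v)$ is reducing for generic $v$. Conjecture \ref{conj} follows at once. In Section
\ref{sec:polar} a computation in the centralizer of $f\s+v$ in $\mf q(v)$ gives both (1) and (2).
In Section \ref{sec:main} we deduce the two theorems.

Several ideas come from earlier work. The grading modulo $\tilde d+2$ is a basic tool of
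\cite{EKV}. So is the splitting used in Lemma \ref{lem:crit}, see \cite[Theorem 3.3]{EKV}. The
analogue of $\mf q(v)$ with all of $\mf g_d$ in place of $v$ appears in
\cite[Proposition 3.10]{EKV}, and the fixed point argument for regularity in
\cite[Theorem 3.14]{EKV}. The deformation argument of Proposition \ref{prop:generic} is an
infinitesimal version of Richardson's rigidity theorem \cite{R}. In \cite[\S2.2]{DSJKV} it was
proposed to prove (1) by projecting a Cartan subspace of $\mf g_{-2}\oplus\mf g_{\tilde d}$ to
$\mf g_{\tilde d}$, but the required property of the projection was left unproved. We use this
projection, and identity \eqref{eq:key} supplies what was missing. The final steps in Section
\ref{sec:main} follow \cite[Theorems 3.7 and 3.8]{EKV} and the induction of \cite{JK}. The
explicit lists of normal forms in \cite{JK} are not treated here.

The pair $(\mf g,\mf s)$ is defined over $\overline{\bb Q}$, and for a fixed pair our theorems
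are first-order statements. By the Lefschetz principle we may and do assume that $\bb F=\bb C$.

\section{The subalgebra generated by a generic vector}\label{sec:generic}

Put $m=\tilde d$, $V=\mf g_m$, $Z=Z(\mf s)$, $\mf z=\mf z(\mf s)$, and let $r$ be the rank of
$f$. For $A\in\mf g_0$ and $x\in V$ we write $Ax$ for $[A,x]$. Every non-zero $v\in V$ is a
highest weight vector for $\mf s$. Hence $\mf q(v)\subseteq\mf g\ev$ is the smallest
$\mf s$-stable subalgebra containing $v$.

Let $x\mapsto x^*$ be the automorphism $\exp\bigl(\frac\pi2\ad(e-f)\bigr)$ of $\mf g$. It commutes
with $Z$, preserves every $\mf s$-submodule, maps $\mf g_j$ to $\mf g_{-j}$, and is an involution
on $\mf g\ev$. Therefore
\[
(x,y)=\varkappa(x,y^*)
\]
is a non-degenerate symmetric $Z$-invariant form on $V$. The \emph{normal space} at $v\in V$ is
\[
N_v=\{x\in V\mid(x,\xi v)=0\text{ for all }\xi\in\mf z\}.
\]
It contains $v$, because $\mf z$ acts by skew operators.

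Let $\mf q$ be an $\mf s$-stable semisimple subalgebra, and let $\mf q^\perp$ be its orthogonal
complement for $\varkappa$. Both $V$ and $\mf z$ split along $\mf g=\mf q\oplus\mf q^\perp$, and
the splitting of $V$ is orthogonal. For $v\in\mf q\cap V$ we have
$(\mf z\cap\mf q)v\subseteq\mf q$ and $(\mf z\cap\mf q^\perp)v\subseteq\mf q^\perp$. Hence
\begin{equation}\label{eq:split}
N_v=(N_v\cap\mf q)\oplus(N_v\cap\mf q^\perp).
\end{equation}
The projection of $\mf s$ to $\mf q$ along $\mf z(\mf q)$ acts on $\mf q$ as $\mf s$ does. If
$\mf q\cap V\ne0$, then $f\s$ has reduced depth $m$ in $\mf q$, and $N_v\cap\mf q$ is the normal
space at $v$ computed inside $\mf q$. (Passing to the Killing form of $\mf q$ only rescales
$\varkappa$ on the simple ideals of $\mf q$, and this does not change normal spaces.)

\begin{Lemma}\label{lem:crit}
Let $\mf q$ be an $\mf s$-stable semisimple subalgebra.
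\begin{itemize}
\item[(a)] For $v\in\mf q\cap V$, one has $\mf zv+(\mf q\cap V)=V$ if and only if
$N_v\subseteq\mf q$. Such a $v$ exists if and only if $\mf q$ is reducing.
\item[(b)] A subalgebra of $\mf q$ which is reducing for $f$ in $\mf g$ is reducing for $f\s$ in
$\mf q$.
\end{itemize}
\end{Lemma}

\begin{proof}
The orthogonal complement of $\mf zv+(\mf q\cap V)$ in $V$ is $N_v\cap\mf q^\perp$, so the first
claim follows from \eqref{eq:split}. The same sum is the image of the differential of the action
map $Z\times(\mf q\cap V)\to V$ at $(1,v)$. This map is equivariant, so it is dominant exactly when
one of these differentials is onto. This proves (a). For (b), apply (a) in $\mf g$ and then in
$\mf q$, where the normal spaces are the smaller spaces $N_v\cap\mf q$.
\end{proof}

A \emph{compact conjugation} of $\mf g$ is an antilinear involutive automorphism $\tau$ with
$-\varkappa(x,\tau x)>0$ for $x\ne0$. Every compact conjugation of a semisimple subalgebra extends
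to one of $\mf g$ \cite{M}. So we can fix $\tau$ with $\tau e=-f$ and $\tau h=-h$. It commutes
with $x\mapsto x^*$ and preserves $Z$. Call $x\in V$ \emph{real} if $\tau x=-x^*$. The real
vectors constitute a real form of $V$, on which $(\cdot,\cdot)$ is positive definite. Call a
subspace of $V$ real if it is spanned by real vectors. The form is non-degenerate on every real
subspace.

\begin{Lemma}\label{lem:real}
Let $v\ne0$ be real. Then $\mf q(v)$ is semisimple and $\tau$-stable, the spaces $\mf zv$, $N_v$,
$N_v\cap\mf q(v)$ and $N_v\cap\mf q(v)^\perp$ are real, and the orbit $Zv$ is closed.
\end{Lemma}

\begin{proof}
The $\mf s$-module $M$ generated by $v$ contains $\tau v=-v^*$, so $M$ and $\mf q=\mf q(v)$ are
$\tau$-stable. Thus $\mf q$ is the complexification of a subalgebra of a compact form of $\mf g$.
It is therefore reductive, and its centre $\mf c$ consists of semisimple elements. As $\mf c$ is
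$\mf s$-stable and elements of non-zero degree are nilpotent, $\mf c\subseteq\mf g_0$. So $\mf s$
acts trivially on $\mf c$. But $\mf c\cong\mf q/[\mf q,\mf q]$ is a quotient of the non-trivial
irreducible module $M$, whence $\mf c=0$.

The four spaces are real because $\mf z$, $\mf q$ and $\mf q^\perp$ are stable under $\tau$ and
$x\mapsto x^*$. Finally, the Hermitian product $\langle x,y\rangle=-\varkappa(x,\tau y)$ is
invariant under the maximal compact subgroup $Z^\tau$ of $Z$. By the Kempf--Ness criterion
\cite{KN}, $Zv$ is closed if $\langle\xi v,v\rangle=0$ for all $\xi\in\mf z$. This holds, since
$\langle\xi v,v\rangle=(\xi v,v)$.
\end{proof}

Let $L$ be the free Lie algebra on an irreducible $\mf s$-module with highest weight vector $b$
of weight $m$. For each $w\in V$ there is a unique $\mf s$-equivariant Lie homomorphism
$\varphi_w\colon L\to\mf g$ with $\varphi_w(b)=w$. Its image is $\mf q(w)$, and $\varphi_w(B)$ is
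polynomial in $w$ for each $B\in L$. So the set $U\subseteq V$ on which $\dim\mf q(w)$ is maximal
is Zariski open. We call the real vectors of $U$ \emph{generic}. They exist because real vectors
are Zariski dense.

\begin{Proposition}\label{prop:generic}
Let $v$ be generic. Then $N_v\subseteq\mf q(v)$, the subalgebra $\mf q(v)$ is reducing, and every
reducing subalgebra contains a $Z$-conjugate of $\mf q(v)$. Hence the minimal reducing subalgebras
are exactly the $Z$-conjugates of $\mf q(v)$.
\end{Proposition}

\begin{proof}
Put $\mf q=\mf q(v)$, take $x\in V$, and let $\varphi'=\frac d{dt}\varphi_{v+tx}|_{t=0}$. Choose
$B_1,\dots,B_k\in L$ which $\varphi_v$ maps to a basis of $\mf q$, and let $B\in\ker\varphi_v$. By
maximality of $k$, the $k+1$ vectors $\varphi_{v+tx}(B_i)$, $t^{-1}\varphi_{v+tx}(B)$ are linearly
dependent for all $t\ne0$. Letting $t\to0$ gives $\varphi'(B)\in\mf q$. So $\varphi'$ induces an
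$\mf s$-equivariant map
\[
\delta\colon\mf q\to\mf g/\mf q,\qquad\delta[y,y']=[\delta y,y']+[y,\delta y'],\qquad
\delta v=x+\mf q.
\]
Since $\mf q$ is semisimple, $H^1(\mf q,\mf g/\mf q)=0$ by Whitehead's lemma. Thus
$\delta y=[\xi,y]+\mf q$ for some $\xi\in\mf g$. As $\delta$ is $\mf s$-invariant, we may replace
$\xi$ by its $\mf s$-invariant component, which lies in $\mf z$. Then $x-\xi v\in\mf q\cap V$.
Hence $V=\mf zv+(\mf q\cap V)$. By Lemma \ref{lem:crit}(a), $N_v\subseteq\mf q$ and $\mf q$ is
reducing.

Let $\mf q'$ be any reducing subalgebra. The sets $U$, $Z(\mf q\cap V)$ and $Z(\mf q'\cap V)$
contain non-empty open sets, so they have a common point $w$. Then $\mf q(w)$ lies in a conjugate
of $\mf q'$. It also lies in a conjugate of $\mf q$, and equals it by dimension.
\end{proof}

This already proves Conjecture \ref{conj}.

\section{Semisimple cyclic elements and polarity}\label{sec:polar}

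\begin{Proposition}\label{prop:key}
Let $v\ne0$ be real, let $\mf q=\mf q(v)$ and $N=N_v\cap\mf q$, and define $f\s\in\mf q$ by
\eqref{eq:decomp}. Then
\begin{itemize}
\item[(a)] $\Lambda=f\s+v$ is a regular semisimple element of $\mf q$;
\item[(b)] $(y',\xi y)=0$ for all $y,y'\in N$ and $\xi\in\mf z$.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $\mf q_j=\mf q\cap\mf g_j$, and let $\mf l$ be the centralizer of $\Lambda$ in $\mf q$. The
elements $f\s$ and $v$ generate $\mf q$ and have different degrees. So an element of
$\mf l\cap\mf q_j$ commutes with both and is central in $\mf q$. Hence
\begin{equation}\label{eq:zero}
\mf l\cap\mf q_j=0\quad\text{for all }j.
\end{equation}
Now read the degrees modulo $m+2$. This grading is the eigenspace decomposition of an automorphism
$\theta$ of $\mf q$ of finite order. Its components of degrees $0$, $2$ and $-2$ are $\mf q_0$,
$\mf q_2\oplus\mf q_{-m}$ and $\mf q_{-2}\oplus\mf q_m$. Since $\Lambda$ has degree $-2$, so does
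its nilpotent part, and $\mf l$ is graded. Let $\mf l^\pm$ be the component of $\mf l$ of degree
$\pm2$. The component of degree $0$ vanishes by \eqref{eq:zero}, so $[\mf l^+,\mf l^-]=0$.

\emph{Step 1: elements of $\mf l^+$.} Let $X=u+x^*$ with $u\in\mf q_2$ and $x\in\mf q_m$. Then
$[\Lambda,X]\in\mf q_0$. Pairing with $\mf q_0$, we see that $X\in\mf l^+$ if and only if
\begin{equation}\label{eq:X}
\varkappa(u,[A,f])+(x,Av)=0\quad\text{for all }A\in\mf q_0.
\end{equation}
The map $A\mapsto[A,f]$ sends $\mf q_0$ onto $\mf q_{-2}$ with kernel $\mf z\cap\mf q$. Hence for
every $x\in N$ there is a $u$ satisfying \eqref{eq:X}. In particular $\dim\mf l^+\ge\dim N$.

\emph{Step 2: elements of $\mf l^-$.} Let $Y=a+y\in\mf l^-$ with $a\in\mf q_{-2}$ and
$y\in\mf q_m$. The equation $[\Lambda,Y]=0$ means that $[f,a]=0$ and $[a,v]=[f,y]$. Put
$p=[e,a]\in\mf q_0$. Since $[e,v]=[e,y]=0$, we get
\[
[p,f]=-2a,\qquad pv=[e,[a,v]]=[e,[f,y]]=my.
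\]
If $a\ne0$, it is a lowest weight vector of a $3$-dimensional $\mf s$-module, and $p$ spans the
zero weight space of that module. So $p^*=-p$, and therefore $p$ is a symmetric operator on $V$.

Take $x\in N$, the corresponding $X=u+x^*\in\mf l^+$, and $\xi\in\mf z\cap\mf q$. Equation
\eqref{eq:X} for $A=p$ and for $A=[\xi,p]$ reads
\[
2\varkappa(u,a)=m(x,y),\qquad2\varkappa(u,[\xi,a])=(x,[\xi,p]v)=m(x,\xi y)-(px,\xi v).
\]
Adding $2(x,y)$ to the first equality gives
\begin{equation}\label{eq:pair}
2\varkappa(X,Y)=(m+2)(x,y).
\end{equation}
Adding $2(x,\xi y)$ to the second turns its left side into
$2\varkappa(X,[\xi,Y])=2\varkappa([Y,X],\xi)=0$. Thus
\begin{equation}\label{eq:key}
(m+2)(x,\xi y)=(px,\xi v).
\end{equation}
For $x=v$ this says $-(m+2)(y,\xi v)=m(y,\xi v)$, so $(y,\xi v)=0$. The same holds trivially for
$\xi\in\mf z\cap\mf q^\perp$. Hence $y\in N$. We have obtained a linear map
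\begin{equation}\label{eq:proj}
\mf l^-\to N,\qquad a+y\mapsto y,
\end{equation}
and it is injective by \eqref{eq:zero}.

\emph{Step 3: proof of} (a). Let $Y=a+y\in\mf l^-$ be the nilpotent part of $\Lambda$. It commutes
with every $X\in\mf l$, so $\ad X\ad Y$ is nilpotent and $\varkappa(X,Y)=0$. By \eqref{eq:pair},
$y$ is orthogonal to $N$. But $y\in N$ and $N$ is real, so $y=0$, and then $Y=0$. Thus $\Lambda$
is semisimple, $\mf l$ is reductive, and $\varkappa$ is non-degenerate on $\mf l$. An automorphism
of finite order of a non-zero semisimple Lie algebra has a non-zero fixed vector \cite{BM}. Since
$\theta$ has none in $\mf l$, we get $[\mf l,\mf l]=0$. So $\Lambda$ is regular.

\emph{Step 4: proof of} (b). The spaces $\mf l^+$ and $\mf l^-$ are dual under $\varkappa$, so
$\dim\mf l^-\ge\dim N$ and \eqref{eq:proj} is bijective. Lift $y,y'\in N$ to $a+y$ and $a'+y'$ in
$\mf l^-$, and put $p=[e,a]$, $p'=[e,a']$. The lifts commute, so $[a,y']=[a',y]$. Applying $\ad e$
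gives $py'=p'y$. Now \eqref{eq:key} with $x=y'$ reads
\[
(m+2)(y',\xi y)=(py',\xi v),\qquad\xi\in\mf z\cap\mf q.
\]
When $y$ and $y'$ are interchanged, the left side changes sign and the right side does not. So
both vanish. For $\xi\in\mf z\cap\mf q^\perp$ we have $\xi y\in\mf q^\perp$, and (b) is clear.
\end{proof}

\begin{Theorem}\label{thm:polar}
\begin{itemize}
\item[(a)] For real $v\ne0$, one has $\dim(N_v\cap\mf q(v))=r$ if and only if
$N_v\subseteq\mf q(v)$.
\item[(b)] For generic $v$, the space $N_v$ is a Cartan subspace of $V$. In particular the
$Z$-module $V$ is polar.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) By Lemma \ref{lem:real}, $Zv$ is closed and $N_v$ is a complement to $\mf zv$, stable under
the stabilizer $Z_v$. In this situation Luna's slice theorem \cite{L} gives
$\dim V\git Z=\dim N_v\git Z_v$. The group $Z_v$ fixes $\mf q(v)$ pointwise. So by
\eqref{eq:split}, with $N'=N_v\cap\mf q(v)^\perp$,
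\[
r=\dim(N_v\cap\mf q(v))+\dim N'\git Z_v.
\]
If $N'\ne0$, then $(x,x)$ is a non-constant invariant on this real subspace, and the last term is
positive.

(b) By Proposition \ref{prop:generic} and (a), $N_v\subseteq\mf q(v)$ and $\dim N_v=r$. For
$x\in N_v$, Proposition \ref{prop:key}(b) shows that $\mf zx$ is orthogonal to $N_v$, that is,
$\mf zx\subseteq\mf zv$. Conversely, if $\mf zx\subseteq\mf zv$, then
$(x,\xi v)=-(\xi x,v)=0$ for all $\xi\in\mf z$. Hence $C_v=N_v$.
\end{proof}

\section{The theorems on minimal reducing subalgebras and normal forms}\label{sec:main}

For $x\in\mf g$ and $C\subseteq\mf g$, let $\mf q(x,C)$ be the subalgebra generated by $x$ and $C$.

\begin{Theorem}[{\cite[Theorem 2.1]{JK}}]\label{thm:minred}
The $Z(\mf s)$-module $\mf g_{\tilde d}$ has Cartan subspaces. Let $C$ be one of them.
\begin{itemize}
\item[(a)] For $f$ of semisimple type, $\mf q(f,C)$ is a minimal reducing subalgebra.
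\item[(b)] For $f$ of any type, there is a reducing subalgebra $\mf q$ with
$C\subseteq\mf q\subseteq\mf g\ev$ in which $f\s$ has semisimple type. For every such $\mf q$,
the subalgebra $\mf q(f\s,C)$ is minimal reducing for $f$, and $\mf q(f,C)$ is the direct sum of
the ideals $\mf q(f\s,C)$ and $\bb Ff\n$.
\item[(c)] Every minimal reducing subalgebra arises as in \textup{(b)} from some Cartan subspace,
and as in \textup{(a)} if $f$ has semisimple type.
\item[(d)] All minimal reducing subalgebras are conjugate under $Z(\mf s)$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:polar} and (P1), we may assume that $C=N_v$ with $v$ generic. By Proposition
\ref{prop:generic}, $\mf r=\mf q(v)$ is a minimal reducing subalgebra and $v\in C\subseteq\mf r$.
Let $f=f'+f''$ be the decomposition \eqref{eq:decomp} for $\mf r$. Both $\mf q(f',C)$ and
$\mf q(f,C)$ contain the generators $(\ad f')^jv=(\ad f)^jv$ of $\mf r$, and $f'\in\mf r$.
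Therefore
\begin{equation}\label{eq:gen}
\mf q(f',C)=\mf r,\qquad\mf q(f,C)=\mf r\oplus\bb Ff''.
\end{equation}

(a) Let $f+E$ be semisimple, with $E\in V$. The closure of $ZE$ contains a closed orbit, so by
(P2) it contains some $E'\in C$. The $G$-orbit of $f+E$ is closed, so $f+E'$ is semisimple too.
Now $f+E'=(f'+E')+f''$, where $f'+E'\in\mf r$ and $f''\in\mf z(\mf r)$ is nilpotent. So the
nilpotent part of $f+E'$ has component $f''$ in $\mf z(\mf r)$. Hence $f''=0$, and
$\mf q(f,C)=\mf r$. Together with Proposition \ref{prop:generic}, this also shows that
\begin{equation}\label{eq:contains}
\text{an element of semisimple type lies in each of its reducing subalgebras.}
\end{equation}

(b) By Proposition \ref{prop:key}(a), $\mf q=\mf r$ has the required properties. Let $\mf q$ be
any subalgebra with these properties. It contains $v$, hence $\mf r$. By Lemma \ref{lem:crit}(b),
$\mf r$ is reducing for $f\s$ in $\mf q$, so $f\s\in\mf r$ by \eqref{eq:contains} applied in
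$\mf q$. Since $f\n$ centralizes $\mf r$, we get $f\s=f'$ and $f\n=f''$. Now use \eqref{eq:gen}.

(c), (d) By Proposition \ref{prop:generic}, the minimal reducing subalgebras are the $g\mf r$ with
$g\in Z$, and $g\mf r$ arises from the Cartan subspace $gC$.
\end{proof}

\begin{Remark}
The conditions on $\mf q$ in (b) are implicit in \cite{JK}, where $\mf q$ is the subalgebra
provided by result (2) of the Introduction and is taken to contain $C$. They cannot simply be
dropped, since $\mf g$ itself is always reducing.
\end{Remark}

We turn to normal forms. Let $\mf g[1],\dots,\mf g[s]$ be pairwise commuting semisimple
subalgebras of $\mf g$, and let $f[j]\in\mf g[j]$ be an irreducible nilpotent element of reduced
depth $\tilde d_j$. Put $\mf g(0)=\mf g$, and let $\mf g(j)$ be the derived algebra of
$\mf z(\mf g[j])\cap\mf g(j-1)$. Following \cite{JK}, these data are a \emph{normal form} of $f$
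if
\begin{itemize}
\item[(i)] $f=f[1]+\dots+f[s]$;
\item[(ii)] $\tilde d=\tilde d_1>\dots>\tilde d_s$;
\item[(iii)] for each $j$, the element $f[j]$ of $\mf g[j]$ and the element $f[j]+\dots+f[s]$ of
$\mf g(j-1)$ have equal reduced depths and equal ranks.
\end{itemize}

\begin{Theorem}[{\cite[Theorem 2.2]{JK}}]\label{thm:normal}
Every non-zero nilpotent element $f$ has a normal form, and the centralizer of $f$ in $G$ permutes
its normal forms transitively.
\end{Theorem}

\begin{proof}
Both claims are proved by induction on $\dim\mf g$.

\emph{Existence.} Take a generic $v$, and put $\mf g[1]=\mf q=\mf q(v)$ and $f[1]=f\s$. The reduced
depth of $f\s$ in $\mf q$ is $m$, and $v$ is also generic in $\mf q\cap V$, for the conjugation
$\tau|_{\mf q}$. Proposition \ref{prop:generic}, applied in $\mf q$, shows that $f\s$ is
irreducible. Theorem \ref{thm:polar}(b), applied in $\mf q$ and in $\mf g$, shows that its rank is
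$\dim(N_v\cap\mf q)=\dim N_v=r$.

If $f\n=0$, we are done. Otherwise the projection of $\mf s$ to $\mf z(\mf q)$ is a triple in
$\mf g(1)$ containing $f\n$, and it acts on $\mf g(1)$ as $\mf s$ does. If
$x\in\mf z(\mf q)\cap V$, then $x^*\in\mf z(\mf q)$, so $(x,\xi v)=\varkappa([v,x^*],\xi)=0$ for
all $\xi\in\mf z$. Thus $x\in N_v\subseteq\mf q$, which forces $x=0$. So $f\n$ has reduced depth
less than $m$ in $\mf g(1)$, and we append a normal form of $f\n$ in $\mf g(1)$.

\emph{Uniqueness.} Given a normal form, complete each $f[j]$ to a triple in $\mf g[j]$. The sum of
these triples is a triple containing $f$. After conjugation by the centralizer of $f$, we may
assume that it is $\mf s$. Then $\mf q=\mf g[1]$ is $\mf s$-stable and $f\s=f[1]$.

We claim that $\mf q$ is a minimal reducing subalgebra. The span of $\mf s$ and $\mf q$ is a
semisimple subalgebra having $\mf q$ as an ideal. Extending a compact conjugation first to this
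subalgebra and then to $\mf g$, we may choose $\tau$ so that it preserves $\mf q$. By (iii), $f\s$
has reduced depth $m$ and rank $r$ in $\mf q$. Let $v\in\mf q\cap V$ be generic for $\mf q$. Since
$f\s$ is irreducible, Proposition \ref{prop:generic} in $\mf q$ gives $\mf q(v)=\mf q$. Theorem
\ref{thm:polar}(b) in $\mf q$ gives $\dim(N_v\cap\mf q)=r$. Then Theorem \ref{thm:polar}(a) in
$\mf g$ gives $N_v\subseteq\mf q$, so $\mf q$ is reducing. It is minimal by Lemma
\ref{lem:crit}(b) and the irreducibility of $f\s$.

Now take two normal forms. By the claim and Theorem \ref{thm:minred}(d), we may assume that they
have the same $\mf g[1]$, and hence the same $f[1]=f\s$. If $f\n=0$, neither has further terms.
Otherwise their remaining terms are two normal forms of $f\n$ in $\mf g(1)$. By induction these
are conjugate by an element fixing $f\n$ in the connected subgroup of $G$ with Lie algebra
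$\mf g(1)$. This element fixes $\mf g[1]$ pointwise, so it fixes $f$.
\end{proof}

\end{document}
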